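\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\G}{\mathrm G}
\renewcommand{\H}{\mathrm H}
\newcommand{\M}{\mathrm M}
\newcommand{\Sg}{\mathrm S}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\W}{\wedge}
\newcommand{\bi}{\mathbf i}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\title[Nearly parallel G$_2$-structures and plane triangles]{Nearly parallel G$_{\mathbf 2}$-structures on $\Sg^3\times\R^4$ and plane triangles}
\author{Claude}
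\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Podest\`a's theorem that $\Sg^3\times\R^4$ carries a one-parameter family of pairwise non-isomorphic, $\SU(2)^3$-invariant nearly parallel $\G_2$-structures, of which exactly two are locally homogeneous. The structures are described by a moving plane triangle. A single sectional curvature tells them apart, and shows that the same conclusions hold for the underlying Einstein metrics.
\end{abstract}

\maketitle

\section{Introduction}

A positive $3$-form $\f$ on a $7$-manifold is a \emph{nearly parallel $\G_2$-structure}, or NP-structure, if $d\f=\lambda*\f$ for a constant $\lambda\ne0$. Here $*$ is the Hodge operator of the metric $g$ and the orientation that $\f$ determines. Multiplying $\f$ by a constant, we may and always will take $\lambda=4$. Then $\mathrm{Ric}=6g$, and $\f$ is the contraction with the radial field of a parallel $\Spin(7)$-form on the metric cone (see \cite{Ba}, \cite{FKMS}). The sphere $\Sg^7$ has two homogeneous NP-structures. The round one, $\mathcal P_1$, is induced by the Cayley form of $\R^8$. The squashed one, $\mathcal P_2$, is invariant under $\Sp(2)\cdot\Sp(1)$ (see \cite{FKMS}, \cite{AS}).

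The homogeneous NP-structures were classified in \cite{FKMS}, and Cleyton and Swann \cite{CS} treated cohomogeneity one actions of simple groups. Podest\`a \cite{P} considered the group $\G=\SU(2)^3$ acting on $\M=\Sg^3\times\R^4$, and found a family of incomplete invariant NP-structures joining $\mathcal P_1$ to $\mathcal P_2$. Later Singhal \cite{Si} wrote the equations for $\SU(2)^2$-invariant structures in matrix form, and Salamon and Singhal \cite{SS} obtained a compact inhomogeneous example with $\mathrm{SO}(4)$-symmetry.

The proof in \cite{P}, the only one we know, starts from a constrained system for the five coefficients of $\f$. Smoothness at the singular orbit is analysed one isotropy summand at a time, and a theorem on singular initial value problems is quoted from \cite{FH}. To decide which solutions are locally homogeneous or isomorphic, it uses the reductive subalgebras of $\mathfrak g_2$, a closedness criterion for isotropy groups, the classification in \cite{FKMS}, and the action of the outer automorphisms of $\G$ on solutions.

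In this note we reprove that result, as Theorem \ref{Main}, with none of these tools. We parametrize an orthonormal coframe instead of the $3$-form. The unknowns are then the sides $z_1,z_2,z_3\in\C$ of a triangle, the Hodge dual needs no computation, and smoothness follows from one identity. The second fundamental form of the orbits turns out to obey a closed quadratic system. A local isometry that moves a point off the singular orbit forces a certain sectional curvature $K$ to be constant, and the quadratic system then gives
\[(K-1)(9K-1)=0.\]
The two roots are the round and the squashed sphere. As this argument is Riemannian, it distinguishes the metrics and not only the $3$-forms.

The family itself, and the plan of solving outwards from the singular orbit, are due to Podest\`a; that plan goes back to \cite{EW} and \cite{FH}. Viewing an NP-structure as an evolving $\SU(3)$-structure comes from \cite{FIMU}. The calculus of quaternion-valued forms is in the manner of \cite{BS}, and the symmetric treatment of the three factors of $\G$ is familiar from \cite{AW}. Our existence step is the classical power series argument for equations of Briot--Bouquet type, which we give in full.

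Section 2 attaches a $\G_2$-structure to a moving triangle. Section 3 contains the equations, the two homogeneous solutions and the extension over the singular orbit. The theorem is proved in Section 4.

\bigskip
\noindent{\bf Notation.} We identify $\im\bH$ with $\R^3$. The complex unit $i$ is a scalar, unrelated to the quaternion $\bi$, and $\langle z,w\rangle=\re(z\bar w)$ on $\C$. For $1$-forms $\mu,\nu,\sigma$ with values in $\R^3$ or $\C^3$ we put
\[\mu\cdot\nu=\sum_k\mu_k\W\nu_k,\qquad(\mu\times\nu)_1=\mu_2\W\nu_3-\mu_3\W\nu_2\ \ \text{(and cyclically)},\]
and $\mu\nu\sigma=\mu\cdot(\nu\times\sigma)$. The product $\mu\cdot\nu$ is skew, whereas $\mu\times\nu$ and $\mu\nu\sigma$ are symmetric. Thus cubic expressions such as $\mu^2\nu$ are handled like ordinary polynomials. Note that $\mu^3=6\,\mu_1\W\mu_2\W\mu_3$ and $(\mu\times\mu)\cdot(\nu\times\nu)=-2(\mu\cdot\nu)\W(\mu\cdot\nu)$.

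\section{Preliminaries}

\subsection{The manifold and the action}
The group $\G=\Sp(1)^3$ acts on $\M=\Sp(1)\times\bH$ by
\[(q_1,q_2,q_3)\cdot(u,x)=(q_1u\bar q_3,\ q_2x\bar q_3).\]
Put $t=|x|$ and $s=t^2$. The orbits are the hypersurfaces $t=\mathrm{const}>0$ and the singular orbit $\Sigma=\{x=0\}\cong\Sg^3$. The diagonal subgroup $\H\cong\Sp(1)$ acts by conjugation and fixes the curve $\gamma(t)=(1,t)$ pointwise. Every tube $\M_\e=\{t<\e\}$ is equivariantly diffeomorphic to $\M$, through $x\mapsto\e x/\sqrt{1+|x|^2}$, so it suffices to work on tubes.

Away from $\Sigma$ write $x=tv$. The $\R^3$-valued forms $\theta_1=\bar u\,du$ and $\theta_2=\bar v\,dv$ satisfy $d\theta_j=-\theta_j\times\theta_j$, and $\G$ acts on both by the same rotation $\mathrm{Ad}(q_3)$.

\subsection{Triangles and invariant $\G_2$-structures}
Let $Z=E+iF$ be a $\C^3$-valued $1$-form such that $dt,E_1,F_1,E_2,F_2,E_3,F_3$ is a coframe, and put $\omega=E\cdot F$ and $\Omega=\frac16Z^3$. Then
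\begin{equation}\label{phi}
\f=dt\W\omega+\re\Omega=\tfrac16E^3-E\cdot\left(dt\W F+\tfrac12F\times F\right)
\end{equation}
is the standard positive $3$-form in this coframe. Hence
\begin{equation}\label{star}
g=dt^2+|E|^2+|F|^2,\qquad *\f=\tfrac12\omega\W\omega-dt\W\im\Omega.
\end{equation}
A \emph{moving triangle} is a triple of smooth complex functions $z_1,z_2,z_3$ of $t$ with
\[z_1+z_2+z_3=0,\qquad\Delta:=\im(\bar z_1z_2)\neq0.\]
We attach to it the form $Z=z_1\theta_1+z_2\theta_2$. Then \eqref{phi} is a $\G$-invariant $\G_2$-structure, with $\omega=\Delta\,\theta_1\cdot\theta_2$. We shall use the functions
\[P=z_1z_2z_3,\qquad w_j=\frac{z_j}{\bar z_j},\qquad w=\sum_jw_j,\qquad\Lambda=\frac{i\bar P}{2\Delta^2},\qquad\beta=-\Lambda w.\]

\begin{lemma}\label{orbit}
If $d_o$ is the exterior derivative along the orbits, then
\[d_o\omega=\tfrac12\re\left(\Lambda Z^3+\beta Z^2\bar Z\right),\qquad d_o\re\Omega=-2(\im\Lambda)\,\omega\W\omega.\]
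\end{lemma}

\begin{proof}
We have $d_o\omega=\Delta\,\theta_1\theta_2(\theta_2-\theta_1)$. The three forms $\im(\bar z_jZ)$ equal $\Delta\theta_2$, $-\Delta\theta_1$ and $\Delta(\theta_1-\theta_2)$, so
\[d_o\omega=\frac1{\Delta^2}\prod_j\im(\bar z_jZ)=\frac\Lambda4\prod_j(Z-w_j\bar Z).\]
This real cubic begins with $\frac14(\Lambda Z^3+\beta Z^2\bar Z)$, and its other two terms are the conjugates of these. This is the first formula.

Next, $\theta_1^3$ and $\theta_2^3$ are closed, while $\theta_1^2\theta_2$ and $\theta_1\theta_2^2$ both have differential $-(\theta_1\times\theta_1)\cdot(\theta_2\times\theta_2)=2\Delta^{-2}\omega\W\omega$. Expanding $Z^3$ gives $d_o\Omega=-P\Delta^{-2}\omega\W\omega$, and $\re P=2\Delta^2\im\Lambda$.
\end{proof}

\section{The nearly parallel equations}

We consider the system
\begin{equation}\label{flow}
z_j'=\left(\Lambda+\tfrac{4i}3\right)z_j+\beta\bar z_j,\qquad j=1,2,3.
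\end{equation}
Both sides sum to zero over $j$, so any two of the equations imply the third. For $\{j,k,l\}=\{1,2,3\}$ we have $\Lambda z_j+\beta\bar z_j=-\Lambda\bar z_j(w_k+w_l)$. Hence \eqref{flow} can also be written as
\begin{equation}\label{flow2}
z_j'=\frac{4i}3\,z_j-i\,\frac{\langle z_k,z_l\rangle}{\Delta^2}\,\bar z_j^{\,2}.
\end{equation}

\begin{proposition}\label{NP}
Let a moving triangle solve \eqref{flow} on $(0,\e)$, with $z_1$ bounded and $z_2\to0$ as $t\to0$. Then $d\f=4*\f$. Moreover, the function $h:=\re\Lambda$ equals $\Delta'/2\Delta$, and
\begin{equation}\label{quad}
h'=-1-h^2-|\beta|^2,\qquad\beta'=\left(\tfrac{8i}3-4h\right)\beta-2\bar\beta^2.
\end{equation}
\end{proposition}

\begin{proof}
The real linear map $z\mapsto(\Lambda+\frac{4i}3)z+\beta\bar z$ has trace $2h$, so $\Delta'=2h\Delta$. Summing the logarithmic derivatives of the $\bar z_j$ gives $\bar P'/\bar P=3\bar\Lambda-4i+\bar\beta w$. Therefore
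\begin{equation}\label{Lambda}
\Lambda'=3|\Lambda|^2-4(h+i)\Lambda-|\beta|^2.
\end{equation}
The imaginary part reads $(1+\im\Lambda)'=-4h(1+\im\Lambda)$. So $\Delta^2(1+\im\Lambda)=\Delta^2+\frac12\re P$ is constant. It tends to $0$ with $t$, whence $\Lambda=h-i$. Lemma \ref{orbit} and \eqref{flow} now give
\[d_o\re\Omega=2\,\omega\W\omega,\qquad\re\Omega'=\tfrac12\re(Z^2Z')=d_o\omega-4\im\Omega.\]
By \eqref{phi} and \eqref{star}, these are the two components of $d\f=4*\f$.

With $\Lambda=h-i$, equation \eqref{Lambda} becomes $\Lambda'=-|\Lambda|^2-|\beta|^2$, which is the first equation of \eqref{quad}. For the second, \eqref{flow} yields $w_j'=\frac{2i}3w_j+\beta-\bar\beta w_j^2$. Since $|w_j|=1$ and $w_1w_2w_3=-\bar\Lambda/\Lambda$, we have
\[\Lambda\sum_jw_j^2=\Lambda\left(w^2-2w_1w_2w_3\bar w\right)=-\beta w-2\bar\beta.\]
Consequently
\[\beta'=-\Lambda'w-\Lambda w'=\left(-\bar\Lambda\beta+|\beta|^2w\right)+\left(\tfrac{2i}3\beta-3\Lambda\beta-|\beta|^2w-2\bar\beta^2\right),\]
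and $\bar\Lambda+3\Lambda=4h-2i$.
\end{proof}

\subsection{Two explicit solutions}\label{hom}

(a) Take the right triangle
\[z_1=e^{4it/3},\qquad z_2=-ie^{it/3}\sin t,\qquad z_3=-e^{it/3}\cos t.\]
Here $\Delta=-\sin t\cos t$, $\langle z_2,z_3\rangle=0$ and $\langle z_1,z_2\rangle=-\sin^2t$, from which \eqref{flow2} follows for $j=1,3$. The metric is
\[dt^2+\cos^2t\,|\theta_1|^2+\sin^2t\,|\theta_2-\theta_1|^2,\]
the pull-back of the round metric of $\Sg^7\subset\bH^2$ by $(u,tv)\mapsto(\bar u\cos t,v\bar u\sin t)$. The cone is an open subset of Euclidean $\R^8$, so its parallel $\Spin(7)$-form is constant, and is the Cayley form in a suitable orthonormal basis. Thus $\f$ is a restriction of $\mathcal P_1$.

\smallskip
(b) Put $A=3/5$, $B=3/\sqrt5$ and $\tau=t/B$, and take
\[z_1=\cos\tau\,(A\cos\tau+iB\sin\tau),\qquad z_2=\sin\tau\,(A\sin\tau-iB\cos\tau),\qquad z_3=-A.\]
Here $\Delta=-AB\sin\tau\cos\tau$, $\langle z_2,z_3\rangle=-A^2\sin^2\tau$ and $\langle z_1,z_2\rangle=(A^2-B^2)\sin^2\tau\cos^2\tau$. For $j=1,3$, equation \eqref{flow2} reduces to the true relations $B^2=3A$ and $\frac43A+A^2/B^2=1$. We have $Z=A\eta+iB\chi$, where
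\[\eta=\cos^2\tau\,\theta_1+\sin^2\tau\,\theta_2,\qquad\chi=\sin\tau\cos\tau\,(\theta_1-\theta_2).\]
Since $d\eta+\eta\times\eta=-2\,d\tau\W\chi-\chi\times\chi$, formula \eqref{phi} becomes
\[\f=\tfrac16A^3\,\eta^3+\tfrac12AB^2\,\eta\cdot(d\eta+\eta\times\eta).\]
Under $(u,tv)\mapsto(x_1,x_2)=(u\cos\tau,v\sin\tau)\in\Sg^7$, the form $\eta$ is the Hopf connection $\bar x_1dx_1+\bar x_2dx_2$. So $\f$ is the restriction of an $\Sp(2)\cdot\Sp(1)$-invariant NP-structure on $\Sg^7$. Its metric is $\frac9{25}$ times the round one along the Hopf fibres and $\frac95$ times the round one orthogonally to them. This is $\mathcal P_2$.

\subsection{Extension over the singular orbit}
We look for triangles of the form
\begin{equation}\label{ansatz}
z_1=p+itr,\qquad z_2=sm-itn,
\end{equation}
where $p,n,m,r$ are real analytic, real valued functions of $s=t^2$ near $0$. For these, $\Delta=-t(pn+srm)$.

\begin{lemma}\label{ext}
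If $p(0)=a>0$ and $n(0)=1$, then $\f$ extends to a real analytic $\G_2$-structure on some tube $\M_\e$. At the points of $\Sigma$ its metric is $a^2|\theta_1|^2+|dx|^2$.
\end{lemma}

\begin{proof}
Choose $\e$ so that $\Delta\ne0$ on $(0,\e)$. The forms
\[\xi=s\theta_2=\im(\bar x\,dx),\qquad E=p\theta_1+m\xi,\qquad\psi=r\theta_1-\tfrac{n-1}s\,\xi\]
are analytic across $\Sigma$, and $F=t(\psi-\theta_2)$. As $d\xi=ds\W\theta_2-s\,\theta_2\times\theta_2$, formula \eqref{phi} reads
\[\f=\tfrac16E^3+\tfrac12E\cdot\left(d\xi-ds\W\psi+2\,\xi\times\psi-s\,\psi\times\psi\right),\]
which is analytic on $\M_\e$. At the points of $\Sigma$ it equals $\f_0=\frac16a^3\theta_1^3+\frac12a\,\theta_1\cdot d\xi$.

Now $\f_0$ is the $3$-form of the triangle $z_1=a$, $z_2=-it$. So away from $\Sigma$ it is positive, with metric $a^2|\theta_1|^2+|dx|^2$. Since $d\xi=d\bar x\W dx$, it has constant coefficients in the coframe $(\theta_1,dx)$, and the same therefore holds on $\Sigma$.
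\end{proof}

\section{The Main Theorem}

\begin{theorem}\label{Main}
The manifold $\M=\Sg^3\times\R^4$ carries $\G$-invariant NP-structures $\f_a$, depending smoothly on $a>0$, whose metrics $g_a$ have the following properties.
\begin{enumerate}
\item The singular orbit is a round sphere of radius $a$.
\item $\f_1$ and $\f_{3/5}$ are locally isomorphic to $\mathcal P_1$ and $\mathcal P_2$ respectively.
\item For all other values of $a$, the metric $g_a$ is not locally homogeneous.
\item For $a\ne b$, the metrics $g_a$ and $g_b$ are not isometric.
\end{enumerate}
In particular the $\f_a$ are pairwise non-isomorphic, and exactly two of them are locally homogeneous.
\end{theorem}

\begin{remark}
In \cite{P} the normalization is $\lambda=1$ and the parameter is $36a$, so the two special values appear there as $36$ and $108/5$.
\end{remark}

We begin with existence. Write $y=(p,n,m,r)$ and $y_a=\left(a,\,1,\,\frac13,\,\frac{5a+3}6\right)$.

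\begin{proposition}\label{exist}
For each $a>0$, the system \eqref{flow} has a unique germ of solution of the form \eqref{ansatz} with $y(0)=y_a$. Locally in $a$, these solutions are defined on a common interval and depend smoothly on $a$.
\end{proposition}

\begin{proof}
Put
\[U=-\frac{\langle z_2,z_3\rangle}{\Delta^2}=\frac{n^2+pm-rn+sm^2}{(pn+srm)^2},\qquad V=-\frac{s\langle z_1,z_3\rangle}{\Delta^2}=\frac{p^2+s(r^2+pm-rn)}{(pn+srm)^2}.\]
The real and imaginary parts of \eqref{flow2} for $j=1,2$ form the system $2s\,dy/ds=f(s,y)$, where
\[f(s,y)=\begin{pmatrix}sr\left(2pU-\frac43\right)\\[2pt]-n+(n^2-sm^2)V-\frac43sm\\[2pt]-2m+\frac43n-2mnV\\[2pt]-r+\frac43p+(p^2-sr^2)U\end{pmatrix},\qquad f(0,y)=\begin{pmatrix}0\\[2pt]1-n\\[2pt]\frac43n-2m-\frac{2m}n\\[2pt]1+\frac43p+\frac{pm}{n^2}-r-\frac rn\end{pmatrix}.\]
We see that $f(0,y_a)=0$, and that $L_a=\partial_yf(0,y_a)$ is triangular with diagonal $(0,-1,-4,-2)$. Thus $2k-L_a$ is invertible for every integer $k\ge1$. The Taylor coefficients of a solution are then determined recursively, which proves uniqueness.

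Let $\mathcal A$ be the Banach algebra of real series $\sum c_ks^k$ with norm $\sum|c_k|<\infty$, and let $\mathcal A_0$ be the ideal $\{c_0=0\}$. Fix $a_0>0$ and put $L=L_{a_0}$. The operator $T\left(\sum c_ks^k\right)=\sum(2k-L)^{-1}c_ks^k$ is bounded on $\mathcal A_0^4$. Consider the equation
\[\rho=T\big(f(\delta s,\,y_a+\rho)-L\rho\big),\qquad\rho\in\mathcal A_0^4.\]
The function $f$ is rational and regular at $(0,y_a)$, where it vanishes. So the right-hand side is a smooth $\mathcal A_0^4$-valued function of $(\delta,a,\rho)$ near $(0,a_0,0)$. At that point it vanishes together with its $\rho$-derivative. The implicit function theorem gives a solution $\rho$ depending smoothly on $(\delta,a)$. For a fixed small $\delta>0$, the function $y(s)=y_a+\rho(s/\delta)$ solves our system for $|s|<\delta$.
\end{proof}

By Proposition \ref{NP} and Lemma \ref{ext}, this solution defines an NP-structure $\f_a$ on a tube $\M_\e$; the equation $d\f_a=4*\f_a$ holds on $\Sigma$ by continuity. Since $h=\Delta'/2\Delta\sim1/(2t)$, we may also require $h>0$ on $(0,\e)$. We choose $\e$ as a smooth function of $a$ and identify $\M_\e$ with $\M$.

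To compare the metrics, identify $T_{\gamma(t)}\M$ with $\im\bH\oplus\bH$. Let $K(t)$ be the sectional curvature of $g_a$ on the plane $\Pi_t$ spanned by $(\bi,0)$ and $(0,\bi)$.

\begin{lemma}\label{curv}
We have $K(t)=|\beta|^2-h^2$ for $t>0$, and $K(0)=\frac12(3-a^{-2})$.
\end{lemma}

\begin{proof}
The circle $\{e^{\bi\vartheta}\}\subset\H$ has as its fixed set the $3$-manifold of points $(e^{\bi\vartheta_1},te^{\bi\vartheta_2})$, which is therefore totally geodesic. Its metric is $dt^2+|\zeta|^2$, where $\zeta=z_1d\vartheta_1+z_2d\vartheta_2$. The tori $t=\mathrm{const}>0$ in it are flat and tangent to $\Pi_t$. By \eqref{flow}, their second fundamental form is
\[\re(\bar\zeta\zeta')=h|\zeta|^2+\re(\beta\bar\zeta^2),\]
with eigenvalues $h\pm|\beta|$. The Gauss equation gives the first formula.

The orbit $\Sigma$ is the fixed set of $(1,-1,1)\in\G$, so it too is totally geodesic. By Lemma \ref{ext} it has curvature $a^{-2}$. The second factor of $\G$ fixes $\Sigma$ pointwise and is transitive on the unit normals at $\gamma(0)$. Hence every plane spanned by $(\bi,0)$ and a normal vector has curvature $K(0)$. The Ricci curvature in the direction $(\bi,0)$ is thus $6=2a^{-2}+4K(0)$.
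\end{proof}

\begin{proposition}\label{key}
Suppose that a Killing field of $g_a$, defined near a point $o\in\Sigma$, is not tangent to $\Sigma$ at $o$. Then $a=1$ or $a=3/5$.
\end{proposition}

\begin{proof}
After applying an element of $\G$ and rescaling the field, we may assume that $o=\gamma(0)$ and that its normal component at $o$ is $\gamma'(0)$. Averaging over $\H$ on a small ball around $o$, we obtain an $\H$-invariant Killing field $X$ with $X_o=\gamma'(0)$. Near $o$ the fixed set of $\H$ is the curve $\gamma$. So the local flow of $X$, which commutes with $\H$, carries $o$ to every nearby point $\gamma(t)$.

The differential of the flow is $\H$-equivariant. It therefore preserves the sum $\im\bH\oplus\im\bH$ of the non-trivial $\H$-submodules, and maps $\Pi_0$ to $\Pi_t$, these being the planes in that sum fixed by $\{e^{\bi\vartheta}\}$. Hence $K$ is constant for small $t$.

Write $\beta^3=C+iD$. From \eqref{quad} we get
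\[(|\beta|^2)'=-8h|\beta|^2-4C,\qquad C'=-12hC-8D-6|\beta|^4,\qquad D'=8C-12hD.\]
By Lemma \ref{curv}, $|\beta|^2=h^2+K$, and so $h'=-(2h^2+K+1)$. The first equation then determines $C$, and the second determines $D$:
\[C=-h^3+\tfrac12(1-3K)\,h,\qquad D=-h^2+\tfrac1{16}(1-2K-15K^2).\]
The third equation becomes
\[0=8C-12hD-D'=\tfrac54\,h\,(K-1)(9K-1).\]
As $h>0$, we conclude that $K=1$ or $K=\frac19$. By Lemma \ref{curv} this means $a=1$ or $a=\frac35$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
The family was constructed above, and (1) is contained in Lemma \ref{ext}. The solutions of \S\ref{hom} have the form \eqref{ansatz}, with initial values $(1,1,\frac13,\frac43)=y_1$ and $(\frac35,1,\frac13,1)=y_{3/5}$. So (2) follows from the uniqueness in Proposition \ref{exist}.

Now let $a\notin\{1,\frac35\}$, and let $\Psi$ be an isometry from an open subset of $(\M,g_a)$ onto an open subset of $(\M,g_b)$. We claim that $\Psi(o)\in\Sigma$ for every $o\in\Sigma$ in its domain. Otherwise the Killing fields of $\G$ span a hyperplane at $\Psi(o)$. Their pull-backs cannot all be tangent to the $3$-manifold $\Sigma$ at $o$, and this contradicts Proposition \ref{key}.

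For $b=a$, the claim says that no local isometry takes a point of $\Sigma$ to a point outside $\Sigma$, which proves (3). For arbitrary $b$, it shows that an isometry from $g_a$ to $g_b$ maps the sphere of radius $a$ isometrically into the sphere of radius $b$, so that $a=b$. This proves (4) unless $\{a,b\}=\{1,\frac35\}$. In that case $g_1$ has constant curvature $1$, while $g_{3/5}$ has $K(0)=\frac19$.
\end{proof}

\begin{remark}
Statements (3) and (4) also hold for arbitrary non-empty open subsets. To see this we use Nomizu's theorem \cite{N}: on a simply connected real analytic Riemannian manifold, a Killing field on a connected open set extends globally.

Let $a\notin\{1,\frac35\}$. Any local Killing field $X$ of $g_a$ extends to $\M$, and is tangent to $\Sigma$ by Proposition \ref{key}. The function $g_a(X,\partial_t)$ is constant along the radial geodesics and tends to $0$ at $\Sigma$, so $X$ is tangent to all orbits. A local isometry $\Psi$ from $g_a$ to $g_b$, on a connected open set of regular points, thus maps orbits to orbits, and $t\circ\Psi=\pm t+c$.

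The orbits have mean curvature $6h$, whence $h_a(t)=\pm h_b(\pm t+c)$. The sign is $+$ because $h>0$. Then $c=0$, because $h_a$ and $h_b$ are analytic for $t>0$ and have a pole at $0$. So $\Psi$ preserves $t$, and no open subset of $(\M,g_a)$ is locally homogeneous. Finally $K=-1-h'-2h^2$ is the same for both metrics, which gives $a=b$. The remaining pair $\{1,\frac35\}$ is distinguished as before, both metrics being locally homogeneous.
\end{remark}

\end{document}
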